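# The exact flat extension order of the bivariate truncated moment problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curto and Fialkow showed that a *recursively determinate* bivariate moment matrix $M_d$ with a representing measure has a flat extension at or before $M_{2d-1}$. For $d\ge3$ we prove this for *every* bivariate moment matrix with a representing measure. The bound is attained, and it fails for $d=2$ and in three or more variables. We also show that for any $M_d$ with finite real variety, $d\geq 3$, a positive, recursively generated extension $M_{2d-2}$ guarantees a measure. The order $2d-2$ is optimal for each $d\ge3$.

## 1. Introduction

Let $\mathcal P_t$ be the space of real polynomials in $x,y$ of degree at most $t$. A sequence $\beta=(\beta_{ij})_{i+j\le 2d}$ defines a functional $L$ on $\mathcal P_{2d}$ by $L(x^iy^j)=\beta_{ij}$. A *representing measure* is a positive Borel measure $\mu$ on $\mathbb R^2$ with $L(p)=\int p\,d\mu$ for all $p\in\mathcal P_{2d}$.

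The *moment matrix* $M_d$ is the bilinear form $L(pq)$ on $\mathcal P_d$. Its *variety* $\mathcal V(M_d)$ is the set of common real zeros of $\ker M_d$. An *extension* $M_t$ is the moment matrix of an extension of $L$ to $\mathcal P_{2t}$. It is called

- *positive* if it is positive semidefinite;
- *flat* if $\operatorname{rank}M_t=\operatorname{rank}M_{t-1}$;
- *recursively generated* if $p\in\ker M_t$ and $pq\in\mathcal P_t$ imply $pq\in\ker M_t$.

The matrix $M_d$ is *recursively determinate* if, up to exchanging the variables, its kernel contains polynomials $x^n-p$ and $y^m-q$ with $\deg p<n$, $\deg q\le m$, and no $y^m$ term in $q$. This forces $\mathcal V(M_d)$ to be finite.

A representing measure exists if and only if $M_d$ has a positive flat extension of some order [CF96, BT]. The question is how far one must extend.

### Previous results

**The general bound.** In any number of variables, a moment matrix $M_d$ with a measure has a positive flat extension $M_{2d+1}$. Di Dio and Kummer [DK, Theorem 6.2] prove this and show that it is attained when the number of variables is large. To my knowledge, no better bound was known for arbitrary bivariate data.

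**Recursively determinate matrices.** Curto and Fialkow [CF13], building on [F08], proved that for this class a measure exists if and only if there are positive, recursively generated extensions up to $M_{2d-1}$. One of these is then flat. They showed that the first flat extension can be $M_{2d-1}$ [CF13, Theorem 2.5]. For $d=4$ they gave an example with a positive, recursively generated $M_5$ and no measure.

**Finite varieties.** Fialkow [F08] gave a criterion using an extension of order $d+1+|\mathcal V(M_d)|-\operatorname{rank}M_d$. Hua and Qu [HQ] gave effective bounds for moment relaxations of polynomial systems with no complex solutions at infinity.

**Curves and numbers of atoms.** Precise results are known for data on curves of low degree; see [BBS, KZ] for cubics and for earlier references. Bounds on the number of atoms are given in [RS, DS, DK]. The flat extension order also depends on the position of the atoms.

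### New results

**Theorem 1.** *Let $d\ge3$. A bivariate sequence $\beta$ of degree $2d$ has a representing measure if and only if $M_d$ has a positive extension $M_{2d-1}$ with*
$$\operatorname{rank}M_{2d-1}=\operatorname{rank}M_{2d-2}.$$
*The order $2d-1$ cannot be lowered.*

This removes the hypothesis of recursive determinacy from the flat extension bound of [CF13]. The matrix $M_d$ may be invertible, and its variety may contain a singular or reducible curve. The theorem lowers the general bound $2d+1$ to its exact value in the plane. For example, every solvable bivariate sextic problem has a flat extension $M_5$.

**Theorem 2.** *Let $d\ge3$.*

1. *If $\mathcal V(M_d)$ is finite, then $\beta$ has a representing measure if and only if $M_d$ has a positive, recursively generated extension $M_{2d-2}$.*
2. *There is a recursively determinate $M_d$ with a positive, recursively generated extension $M_{2d-3}$ and no representing measure.*

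For recursively determinate matrices, part (1) is close to [CF13, Corollary 2.4] and to [HQ]. What is new in part (1) is that only the real affine variety has to be finite. Nothing is assumed about complex zeros or zeros at infinity. Part (2) shows that the order is exact for every $d\geq 3$.

The main work is Theorem 1, which occupies Sections 3–7. Theorem 2 is proved in Section 8.

## 2. Conventions and quoted results

Let $S_t$ be the space of real forms of degree $t$ in $x,y,z$. We identify it with $\mathcal P_t$ by setting $z=1$. We write $Z(F)$ and $Z_{\mathbb R}(F)$ for the complex and real projective zero sets of a form $F$.

For $\xi\in\mathbb R^3$, let $\operatorname{ev}_\xi$ denote evaluation at $\xi$. On forms of a fixed positive even degree, a positive weight can be absorbed into $\xi$. Finitely atomic measures on $\mathbb R^2$ therefore correspond to sums $\sum\operatorname{ev}_{\xi_i}$ with all $z(\xi_i)\neq0$. We also write $\xi$ for the corresponding projective point.

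A finite set $X\subset\mathbb P^2$ is *$t$-independent* if the evaluations at its points are linearly independent on forms of degree $t$. Otherwise it is *$t$-dependent*. Independence passes to subsets and to larger $t$, and it is preserved by small perturbations of the points. For real points it does not matter whether real or complex forms are used.

If $\mu$ has finite support $X$, then $\operatorname{rank}M_t[\mu]=\dim\mathcal P_t|_X$. So $M_{t+1}[\mu]$ is flat when $X$ is $t$-independent. The substance of Theorem 1 is therefore the following statement.

**Theorem 1′.** *If $d\ge3$ and $L\in\mathcal P_{2d}^*$ has a representing measure, then it has a finitely atomic one whose support is $(2d-2)$-independent.*

Besides Bézout's theorem and Serre duality on plane curves, we use five known results.

**(R)** [Ri, BT] If a representing measure exists, then a finitely atomic one exists.

**(F)** [CF96] A positive flat moment matrix $M_t$ has a representing measure with exactly $\operatorname{rank}M_t$ atoms. Its support is therefore $(t-1)$-independent.

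**(EJ)** (Euler–Jacobi; see [GH, Chapter 5].) Suppose $A,B\in\mathbb C[x,y]$ have degrees $a,b$ and exactly $ab$ distinct common zeros in $\mathbb C^2$. Then the sum of $p/(A_xB_y-A_yB_x)$ over these zeros vanishes whenever $\deg p\le a+b-3$.

**(P)** Put $\nu(0)=0$ and $\nu(m)=\frac32m(m-1)+1$ for $m\ge1$. A nonnegative ternary form of degree $2m$ with finitely many real projective zeros has at most $\nu(m)$ of them. This is the standard consequence of Petrovsky's inequality [Pe], applied to the small ovals that appear around the zeros when a small positive form is subtracted; see [CLR, RS, DS].

**(H)** [Hi] If $g\in\mathbb R[x,y]$ is nonnegative and nonconstant, there is a polynomial $h\ne0$ with $\deg h<\deg g$ such that $hg$ is a sum of squares. One can take $\deg h\le\max(\deg g-4,0)$.

## 3. Independent points on plane curves

This section collects classical geometric tools in the form needed later. Curves are complex and projective.

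**Lemma 3.** *Let $g$ be a form of degree $k\le t$. If $X\cap Z(g)$ is $t$-independent and $X\setminus Z(g)$ is $(t-k)$-independent, then $X$ is $t$-independent. In particular, adding a point to a $t$-independent set gives a $(t+1)$-independent set.*

*Proof.* Apply a linear relation among the evaluations to the multiples of $g$. Its coefficients off $Z(g)$ must vanish, and then so must the others. For the last claim, let $g$ define a line through the new point that misses the other points. ∎

For a finite subset $X$ of a reduced curve $C$, let $\mathcal I_X\subset\mathcal O_C$ be its ideal sheaf.

**Lemma 4.** *Let $C$ be a reduced plane curve of degree $e$, let $X\subset C$ be finite, and let $t\ge0$. Then $X$ is $t$-dependent if and only if there is a rational section $\varphi$ of $\mathcal O_C(e-3-t)$, not everywhere regular, with*
$$\varphi\,\mathcal I_X\subset\mathcal O_C(e-3-t).$$
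*Such a $\varphi$ is regular off $X$ and has at most simple poles at smooth points of $C$. Its pullback to the normalization is regular above every singular point.*

*Proof.* Forms of degree $t$ surject onto $H^0(\mathcal O_C(t))$. Hence $X$ is dependent exactly when $H^1(\mathcal I_X(t))\to H^1(\mathcal O_C(t))$ is not injective. Since $\omega_C=\mathcal O_C(e-3)$, Serre duality makes this equivalent to non-surjectivity of
$$H^0(\mathcal O_C(e-3-t))\longrightarrow\operatorname{Hom}(\mathcal I_X,\mathcal O_C(e-3-t)).$$
This proves the equivalence.

Of the remaining claims, only the one about singular points in $X$ needs proof. Let $(\mathcal O,\mathfrak m)$ be the local ring at such a point, and trivialize the line bundle. If $\varphi\mathfrak m=\mathcal O$, then $\mathfrak m$ is principal and the point is smooth. So $\varphi\mathfrak m\subset\mathfrak m$. Since $\mathfrak m$ contains a nonzerodivisor, the determinant trick shows that $\varphi$ is integral over $\mathcal O$. ∎

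**Lemma 5.** *Let $C$ be a reduced plane curve of degree $e\ge2$.*

1. *$\operatorname{Sing}C$ is $(e-2)$-independent.*
2. *If $C$ has an irreducible component of degree at least $2$ and $\xi_0\notin C$, then $\operatorname{Sing}C\cup\{\xi_0\}$ is $(e-2)$-independent.*

*Proof.* (1) A section $\varphi$ as in Lemma 4 would pull back to a regular section of $\mathcal O(-1)$ on the normalization. It would therefore be zero, which is excluded.

(2) Choose a line $\ell$ through $\xi_0$ meeting $C$ in $e$ distinct points. These are smooth points of $C$. Suppose $X=\operatorname{Sing}C\cup\{\xi_0\}$ is dependent. Lemma 4, applied to $C\cup\ell$, gives a rational function $\varphi$ that is regular off $X$ but not everywhere regular.

On each component of $C$, the function $\varphi$ is constant, because it is regular on the normalization. On $\ell$ it has at most one pole, which is simple. So $\varphi|_\ell$ is constant or injective. A component of degree at least $2$ meets $\ell$ in two points outside $X$, and $\varphi$ takes the same value at both. Hence $\varphi|_\ell$ is constant. Every component of $C$ meets $\ell$ outside $X$, so $\varphi$ is constant on $C\cup\ell$. This is a contradiction. ∎

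The next proof uses the "automatic adjunction" argument of Catanese, Franciosi, Hulek and Reid [CFHR].

**Lemma 6.** *Let $C$ be a reduced plane curve of degree at most $t+2$, and let $X\subset C$ be $t$-dependent. Then some union $B$ of components of $C$, of degree $b\ge1$, satisfies*
$$|X\cap B|\ge b(t+3-b).$$
*Moreover, $B$ can be chosen so that, if equality holds, the reduced set $X\cap B$ is the scheme-theoretic intersection of $B$ with a curve of degree $t+3-b$.*

*Proof.* Choose $B$ minimal such that $X\cap B$ is dependent, and replace $X$ by $X\cap B$. Put $r=t+3-b\ge1$. Lemma 4 gives a nonzero map $\varphi:\mathcal I_X\to\mathcal O_B(-r)$.

Suppose $\varphi$ vanishes identically on a component $Z(g)$, with $g$ irreducible. Let $B'$ be the union of the other components, and let $b'=b-\deg g$. All local sections in the image of $\varphi$ are divisible by $g$. The ideal sheaf of $X\cap B'$ in $B'$ is the image of $\mathcal I_X$. So $(\varphi/g)|_{B'}$ maps this ideal sheaf into $\mathcal O_{B'}(b'-3-t)$. It is nonzero, and it cannot be everywhere regular because $b'-3-t<0$. By Lemma 4, $X\cap B'$ is dependent, contrary to minimality.

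Thus $\varphi$ is injective, and its cokernel has finite length
$$\chi(\mathcal O_B(-r))-\chi(\mathcal I_X)=|X|-br.$$
This proves the inequality. If equality holds, then $\varphi$ is an isomorphism. Its inverse is a section of $\mathcal O_B(r)$ with zero scheme $X$, and this section lifts to a form of degree $r$. ∎

## 4. Atoms on the zero set of a nonnegative form

Throughout Sections 4–6 we assume $d\ge3$, and *independent* means $(2d-2)$-independent.

### The zero set

Let $F\ne0$ be a nonnegative form of degree at most $2d$. Let $G_1,\dots,G_l$ be its distinct real irreducible factors that have infinitely many real projective zeros. Put
$$G=G_1\cdots G_l,\qquad C=Z(G),\qquad k=\deg G.$$
We allow $G=1$ and $C=\emptyset$.

Each $G_j$ is irreducible over $\mathbb C$, since otherwise its real zeros would lie in the finite intersection of two conjugate curves. Each $G_j$ changes sign at a smooth real zero lying on no other factor, so it occurs in $F$ with even exponent. Removing all these factors leaves a nonnegative form $H$, of degree $2m$, with finitely many real zeros. Thus
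$$Z_{\mathbb R}(F)=Z_{\mathbb R}(G)\cup Z_{\mathbb R}(H),\qquad k+m\le d. \tag{1}$$
Every real zero of $H$ is isolated among the real zeros, so it is a singular point of the reduced curve $Z(H)$.

**Lemma 7.** *Let $X\subset Z_{\mathbb R}(F)$ be finite, and let $F(\xi_0)\ne0$. If $X\cap C$ is independent, then $X\cup\{\xi_0\}$ is independent. In particular, $X$ is independent.*

*Proof.* Suppose $k\ge1$, and put $Y=(X\setminus C)\cup\{\xi_0\}$. If $m=0$, then $Y$ is a single point. If $m\ge1$, then $Y$ is $(2m-1)$-independent by Lemmas 5(1) and 3, and
$$2m-1\le 2d-2k-1\le 2d-2-k.$$
In either case Lemma 3 applies with $g=G$.

Suppose $k=0$. If $Z(H)$ has a component of degree at least $2$, use Lemma 5(2). Otherwise $Z(H)$ consists of at most $d$ pairs of conjugate nonreal lines, and each pair has one real point. Then $X\cup\{\xi_0\}$ has at most $d+1$ points, so it is $d$-independent. ∎

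### Moving atoms along a curve

Let $g$ be a nonempty product of distinct $G_j$'s, and let $\xi_1,\dots,\xi_N$ represent distinct real points of $Z(g)$. If $\xi_i$ is a smooth point of $Z(g)$, let it vary on the cone $\{g=0\}\subset\mathbb R^3$. If it is a singular point, let it vary on its ray. For even $t$, consider the *moment map*
$$\Phi(\xi_1,\dots,\xi_N)=\sum_i\operatorname{ev}_{\xi_i}\in\big(S_t/gS_{t-\deg g}\big)^*.$$

A form $p\in S_t$ annihilates the image of $d\Phi$ exactly when it vanishes at every $\xi_i$ and its derivative along $Z(g)$ vanishes at the smooth ones. At a singular point, vanishing alone gives intersection multiplicity at least $2$. We obtain the following criterion.

**(S)** *If $\Phi$ is not a submersion at $(\xi_1,\dots,\xi_N)$, then some $p\in S_t$ not divisible by $g$ meets $Z(g)$ with multiplicity at least $2$ (possibly infinite) at every $\xi_i$.*

**Lemma 8.** *Let $g$ be as above, with $e=\deg g$. Every finite sum $\Lambda\in S_{2d}^*$ of evaluations at real points of $Z(g)$ is a sum of at most $de+1$ such evaluations. Points at infinity are allowed.*

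*Proof.* We use induction on $e$. Let $N\geq1$ be the minimal number of terms. The set of $N$-term representations is compact, as one sees by evaluating at $(x^2+y^2+z^2)^d$. In each of them the vectors are nonzero and pairwise nonproportional. Choose one with $|\xi_1|$ minimal.

The moment map of $\xi_2,\dots,\xi_N$ is not a submersion, since otherwise we could shrink $\xi_1$ and compensate with the other atoms. Take $p$ from (S). If $p$ vanishes identically on no component of $Z(g)$, Bézout's theorem gives $2(N-1)\le2de$, as required.

Otherwise, let $B'$ be the union of the components on which $p$ vanishes identically, and let $B$ be the union of the others. Their degrees $b',b$ are positive. By induction and minimality, at most $db'+1$ atoms lie on $B'$.

Let $n$ be the number of atoms among $\xi_2,\dots,\xi_N$ that lie off $B'$. The form $p$ also vanishes on the nonempty set $B\cap B'$. Bézout's theorem on $B$ therefore gives $2n+1\le2db$. Hence
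$$N\le(db'+1)+(db-1)+1=de+1.\qquad∎$$

## 5. Proof of Theorem 1′: the boundary case

Suppose $L$ has a representing measure and $L(F)=0$ for some nonzero nonnegative $F\in\mathcal P_{2d}$. Homogenize $F$ in its own degree, so that $z\nmid F$, and use the notation of (1). Every representing measure is supported in $Z_{\mathbb R}(F)$. If $k=0$, we are done by (R) and Lemma 7. So assume $k\ge1$.

### Step 1. A measure with few atoms on each component

Following an idea of Riener and Schweighofer [RS], we minimize a higher moment. Choose $\lambda>0$ such that $x^2+\lambda y^2$ is coprime to $G(x,y,0)$, and put $f=(x^2+\lambda y^2)^{d+1}$. By (R), we can fix $N$ so that $L$ has a representing measure with at most $N$ atoms. Among these measures, minimize $\int f\,d\mu$.

The minimum is attained. In a minimizing sequence the weights are bounded. After passing to a subsequence, the weights converge and each atom either converges or escapes to infinity. An escaping atom $a$ of weight $\rho$ has $\rho|a|^{2d+2}$ bounded, so its contribution to the moments of degree at most $2d$ tends to zero. The limit of the remaining atoms is a minimizer $\mu$. Let $X$ be its support.

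We claim that
$$|X\cap Z(G_j)|\le(d+1)\deg G_j\qquad\text{for each }j. \tag{2}$$
Suppose not. By (S) and Bézout's theorem, the moment map in degree $2d+2$ of the atoms on $Z(G_j)$ is a submersion. Setting $z=0$ shows that
$$f\notin z^2S_{2d}+G_jS_{2d+2-\deg G_j}.$$
So a small change of these atoms and their weights lowers $\int f\,d\mu$ and fixes all moments of degree at most $2d$. This contradicts minimality and proves (2).

If $X\cap C$ is independent, Lemma 7 finishes the proof. Otherwise Lemma 6 and (2) give a subcurve $B$, of degree $b\le k\le d$, with
$$b(2d+1-b)\le|X\cap B|\le b(d+1).$$
This forces $b=k=d$ and equality throughout. Hence $m=0$ and $X\subset C$. By Lemma 6, $X$ is the transversal intersection of $C$ with a curve $Z(D)$ of degree $d+1$.

The complex forms of degree $d+1$ vanishing on this complete intersection are spanned by $D,xG,yG,zG$. This space is stable under conjugation, so we may take $D$ real.

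### Step 2. Deforming the complete intersection

We now work in the affine plane. Write
$$\mu=\sum_{i=1}^{d(d+1)}\rho_i\delta_{a_i},\qquad J=G_xD_y-G_yD_x,\qquad J_i=J(a_i)\ne0.$$
For small $\varepsilon$, let $a_i^\varepsilon$ be the solution of $G=0$, $D=\varepsilon$ near $a_i$. Let $u_i$ be its derivative at $\varepsilon=0$. Then $u_i$ is tangent to $C$ and $\nabla D(a_i)\cdot u_i=1$.

For small $\varepsilon\neq0$, apply (EJ) to $G$ and $D(D-\varepsilon)$. Their Jacobian is $(2D-\varepsilon)J$, and $2d\le3d-1$. We obtain
$$\sum_i\frac{p(a_i^\varepsilon)}{J(a_i^\varepsilon)}=\sum_i\frac{p(a_i)}{J_i}\qquad(p\in\mathcal P_{2d}).$$
Differentiating at $\varepsilon=0$ gives real numbers $\sigma_i$ such that
$$\sum_i\Big(\sigma_i\,p(a_i)+\frac{\nabla p(a_i)\cdot u_i}{J_i}\Big)=0\qquad(p\in\mathcal P_{2d}). \tag{3}$$

All the $a_i$ are smooth points of $C$, and exactly $(d+1)\deg G_j$ of them lie on $Z(G_j)$. By (S) and Bézout's theorem, their moment map on $C$ in degree $2d$ is a submersion. Its fibre through $\mu$ is thus locally a manifold, and (3) gives a tangent vector to it. So there is a smooth family of representing measures
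$$\mu_s=\sum_i\rho_i(s)\delta_{a_i(s)},\qquad \mu_0=\mu,\qquad a_i(s)\in C,\qquad a_i'(0)=\frac{u_i}{\rho_iJ_i}.$$

We claim that the support of $\mu_s$ is independent for all small $s\ne0$. Suppose it is dependent along a sequence $s\to0$ of nonzero values. These supports still satisfy (2). By the argument of Step 1, each lies in the zero set of some $D_s\in\mathcal P_{d+1}\setminus G\mathcal P_1$.

Choose $D_s$ of norm one in a fixed complement of $G\mathcal P_1$. Along a subsequence, $D_s\to D_*$. The limit vanishes on $X$, so $D_*\in cD+G\mathcal P_1$ with $c\ne0$. In particular, $\nabla D_*(a_i)\cdot u_i=c$.

Since $d\ge3$, we have $d+1\le2d-2$. So (EJ) for $G$ and $D$ gives $\sum_iD_s(a_i)/J_i=0$. Also $D_s(a_i(s))=0$. Therefore
$$0=\sum_i\frac{D_s(a_i(s))-D_s(a_i)}{sJ_i}\ \longrightarrow\ \sum_i\frac{\nabla D_*(a_i)\cdot a_i'(0)}{J_i}=c\sum_i\frac1{\rho_iJ_i^2}.$$
The right side is nonzero because all the weights $\rho_i$ are positive. This contradiction proves the claim and completes the boundary case.

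## 6. Proof of Theorem 1′: the interior case

Now suppose $L$ has a representing measure and
$$L(F)>0\quad\text{for every nonzero nonnegative }F\in S_{2d}. \tag{4}$$
We first find an independent representation in the projective plane. We then move its atoms off the line at infinity.

### Step 1. A projective representation

**Lemma 9.** *One can write $L=\sum_{i=1}^N\operatorname{ev}_{\xi_i}$, where $N\le\nu(d)+1$ and the $\xi_i$ are distinct points forming an independent set $X\subset\mathbb P^2(\mathbb R)$.*

*Proof.* We use the classical device of removing the maximal mass at a point; compare [DS]. Let $K\subset S_{2d}^*$ be the convex cone of finite sums of evaluations. By Carathéodory's theorem and evaluation at $(x^2+y^2+z^2)^d$, it is closed and pointed. It contains $L$ by (R).

Fix $\xi_0\ne0$, and take $c\geq0$ maximal with $L'=L-c\operatorname{ev}_{\xi_0}\in K$. Then $L'$ is on the boundary of $K$, so $L'(F)=0$ for some nonzero nonnegative $F\in S_{2d}$. By (4), $cF(\xi_0)>0$.

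Represent $L'$ with as few atoms as possible, and let $X'\subset Z_{\mathbb R}(F)$ be the support. Use the notation of (1). By Lemma 8 and minimality, each union $B$ of components of $C$, of degree $1\le b\le d$, satisfies
$$|X'\cap B|\le db+1<b(2d+1-b).$$
By Lemma 6, $X'\cap C$ is independent. By Lemma 7, so is $X=X'\cup\{\xi_0\}$.

It remains to show that $|X'|\le\nu(d)$. If $k=0$, this is (P). If $k\ge1$, we have $|X'|\le dk+1+\nu(d-k)$. For $k=d$ this equals $d^2+1$, which is at most $\nu(d)$ because $d\ge3$. For $1\le k<d$, use
$$\nu(d)-\nu(d-k)=\tfrac32k(2d-k-1)\ge\tfrac32dk\ge dk+1.\qquad∎$$

### Step 2. Few forms are singular at all the atoms

Put
$$W=\{F\in S_{2d}:\nabla F(\xi_i)=0\text{ for all }i\},\qquad r=\dim W,$$
where $\nabla$ is now the gradient in three variables.

**Lemma 10.** $r\le\binom d2$.

*Proof.* For a subspace $U\subset S_t$, let $S_1U$ be the span of its products with linear forms, and put $\gamma(U)=\dim S_1U-\dim U$. We first prove the Macaulay-type inequality
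$$\dim U\le\binom{\gamma(U)}2 \tag{5}$$
by induction on $\dim U$. It is trivial for $U=0$.

Otherwise, choose a linear form $\ell$ that does not divide every element of $U$. Let $U'=\{p:\ell p\in U\}$, and let $q\ge1$ be the dimension of $U$ modulo $\ell$. Then $\dim U=\dim U'+q$. Modulo $\ell$, the space $S_1U$ has dimension at least $q+1$, as one sees from leading monomials of binary forms.

The space $S_1U$ contains both $\ell U$ and $\ell S_1U'$. Hence $\gamma(U)\ge q+1$ and $\gamma(U)\ge\gamma(U')+1$. By induction,
$$\dim U\le\binom{\gamma(U)-1}2+\gamma(U)-1=\binom{\gamma(U)}2.$$
This proves (5).

By (4), no nonzero form of degree $d$ vanishes on $X$. So $X$ contains a $d$-independent subset $X_0$ of size $\binom{d+2}2$. Let $p_i\in S_d$ be its Lagrange interpolation forms. The forms $p_i^2\ell$, with $\ell\in S_1$, have arbitrary gradient at the $i$th point of $X_0$ and zero gradient at the others. Thus the forms of degree $2d+1$ that are singular on $X_0$ make up a space of dimension
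$$\binom{2d+3}2-3\binom{d+2}2=\binom{d+1}2.$$
This space contains $S_1W$. If $r>\binom d2$, then (5) gives $\gamma(W)\ge d+1$. Then $\dim S_1W>\binom{d+1}2$, a contradiction. ∎

Lemmas 9 and 10 give
$$N+r+1\le 2d(d-1)+3\le d(2d-1)=\dim S_{2d-2}, \tag{6}$$
again because $d\ge3$. So there is room for $r+1$ more independent points.

### Step 3. Choosing auxiliary points

For each $i$, define
$$W_i=\{F\in S_{2d}:\ \nabla F(\xi_j)=0\text{ for }j\ne i,\ \ F_x(\xi_i)=F_y(\xi_i)=0\}.$$
Then $\dim W_i\le r+1$. We claim that there are points $\eta_0,\dots,\eta_r\in\mathbb R^2$ such that:

- (a) $X\cup\{\eta_0,\dots,\eta_r\}$ is an independent set of $N+r+1$ points;
- (b) no nonzero element of any $W_i$ vanishes at all the $\eta_j$;
- (c) any $r$ of the functionals $\operatorname{ev}_{\eta_j}|_W$ are linearly independent;
- (d) $\sum_j\tau_j^0\operatorname{ev}_{\eta_j}|_W=0$ for some $\tau_0^0,\dots,\tau_r^0>0$.

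Conditions (a)–(c) hold on a nonempty Zariski-open set of tuples. For (a), this uses (6). If $r=0$, condition (d) is automatic, so assume $r\geq1$.

By Euler's identity, elements of $W$ vanish on $X$, so $L|_W=0$. By (4), every nonzero element of $W$ takes a negative value on $\mathbb R^2$. The unit sphere of $W$ is compact. Hence there is a finite set $E\subset\mathbb R^2$, with $|E|\ge r+1$, on which every nonzero element of $W$ takes a negative value.

This property persists under small perturbations of $E$. We may therefore assume that every $(r+1)$-subset of $E$ satisfies (a)–(c). By the separation theorem, $0$ lies in the convex hull of $\{\operatorname{ev}_\eta|_W:\eta\in E\}$. By Carathéodory's theorem, it lies in the convex hull of $r+1$ of these functionals. By (c), all the coefficients are positive. This gives (d).

### Step 4. Leaving the line at infinity

Consider the map
$$\Psi(\xi',t)=\sum_i\operatorname{ev}_{\xi_i'}+\sum_jt_j\operatorname{ev}_{\eta_j}\in S_{2d}^*,\qquad(\xi',t)\in(\mathbb R^3)^N\times\mathbb R^{r+1}.$$
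We have $\Psi(\xi,0)=L$. The differential at this point is
$$d\Psi(v,\tau)(F)=\sum_i\nabla F(\xi_i)\cdot v_i+\sum_j\tau_jF(\eta_j).$$
The $v$-directions have image $W^\perp$, so (c) shows that $d\Psi$ is surjective. Near $(\xi,0)$, the fibre $\Psi^{-1}(L)$ is therefore a manifold with tangent space $T=\ker d\Psi$. By (d), $T$ contains a vector with $\tau=\tau^0$.

For each $i$, the functional $(v,\tau)\mapsto z(v_i)$ is nonzero on $T$. Otherwise it would factor through $d\Psi$, giving an $F\in S_{2d}$ with
$$\nabla F(\xi_i)=(0,0,1),\qquad\nabla F(\xi_j)=0\ \ (j\ne i),\qquad F(\eta_0)=\dots=F(\eta_r)=0.$$
This contradicts (b).

Consequently $T$ contains a vector with all $\tau_j>0$ and all $z(v_i)\ne0$. Follow a curve in the fibre with this initial velocity. For small positive time, all the weights $t_j$ are positive and no $\xi_i'$ lies at infinity. The support is independent, by (a) and openness. This is the required measure on $\mathbb R^2$, and Theorem 1′ is proved. ∎

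## 7. Proof of Theorem 1, and its limits

If $\beta$ has a representing measure, take $\mu$ from Theorem 1′. Then $M_{2d-1}[\mu]$ is a positive flat extension. The converse is (F).

For sharpness we recall the grid example of [CF13]. Let $\Gamma=\{1,\dots,d\}^2$. It is the common zero set of $\prod_{j=1}^d(x-j)$ and $\prod_{j=1}^d(y-j)$. Products of univariate Lagrange polynomials show that $\Gamma$ is $(2d-2)$-independent. By (EJ), there is a relation
$$\sum_{a\in\Gamma}c_a\,p(a)=0\quad(p\in\mathcal P_{2d-3}),\qquad\text{with all }c_a\ne0. \tag{7}$$
A positive measure with support $\Gamma$ is the only representing measure for its moments of degree at most $2d$. Indeed, the squares of the two defining polynomials force any such measure onto $\Gamma$, and independence then fixes the weights. By (7) and (F), there is no positive flat extension of order less than $2d-1$. ∎

**The theorem fails for $d=2$.** Let $\beta_{00}=3$, let $\beta_{i0}=\beta_{0i}=1$ for $i=1,2,3$, let $\beta_{40}=\beta_{04}=2$, and let all mixed moments vanish. The sequence $(\frac32,1,1,1,2)$ has a positive definite Hankel matrix, so it has a representing measure on $\mathbb R$. One copy on each axis represents $\beta$.

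Since $\beta_{22}=0$, every representing measure lies on $xy=0$. Suppose an axis carried at most two atoms away from the origin. Then its moments $1,1,1,2$ of orders $1$ to $4$ would satisfy a recurrence $s_{i+2}=as_{i+1}+bs_i$, giving $1=a+b=2$. So every finitely atomic representing measure has at least six atoms on the conic $xy=0$. Such a set is $2$-dependent, so there is no positive flat $M_3$.

**The theorem fails in $n\ge3$ variables, for every $d\ge3$.** We use the grid $\Gamma_n=\{1,\dots,d\}^n$, as in [DK]. Let $h(t)$ be the dimension of the space of functions on $\Gamma_n$ given by polynomials of degree at most $t$. It counts the monomials of degree at most $t$ with all exponents less than $d$. Since $2d\le n(d-1)$, we have $h(2d)>h(2d-1)$.

For generic positive weights on $\Gamma_n$, the moment functional of degree $2d$ is not in the span of fewer than $h(2d)$ evaluations on $\Gamma_n$. Every representing measure lies on $\Gamma_n$, so it has more than $h(2d-1)$ atoms. Its support is thus $(2d-1)$-dependent, and the first positive flat extension is $M_{2d+1}$.

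## 8. Proof of Theorem 2

**Lemma 11.** *If $M_d$ is positive and $\mathcal V(M_d)$ is finite, then the polynomials in $\ker M_d$ have no nonconstant common factor.*

*Proof.* The kernel is nonzero because the variety is finite. Suppose its greatest common divisor $g$ is nonconstant. Then $g$ has finitely many real zeros, so it does not change sign on $\mathbb R^2$. Say $g\ge0$. By (H), $hg=\sum s_j^2$ with $\deg h<\deg g$ and all $s_j\ne0$. It follows that $\deg s_j<\deg g$.

If $gu\in\ker M_d$, then $hu\in\mathcal P_d$, so
$$0=L(gu\cdot hu)=\sum_jL\big((s_ju)^2\big).$$
By positivity, $s_ju\in\ker M_d$, and hence $g\mid s_ju$. The cofactors $u$ have greatest common divisor $1$. So $g\mid s_j$, which is impossible by degree. ∎

**Proof of part (1).** Necessity follows from (R). For sufficiency, put $t=2d-2$. Let $\widetilde L\in S_{2t}^*$ be the functional of a positive, recursively generated extension $M_t$. If $1\in\ker M_d$, then $M_t=0$ and the zero measure works. Assume otherwise.

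Let $e$ be the largest degree of an element of $\ker M_d$, so $1\le e\le d$. Homogenize this kernel in degree $e$. The resulting forms have no common factor, by Lemma 11 and the choice of $e$. A real vector space is not a finite union of proper subspaces, so they include two coprime forms $P,Q$.

Positivity gives $\ker M_d\subset\ker M_t$. Recursive generation then gives $PS_{t-e}+QS_{t-e}\subset\ker M_t$. Thus $\widetilde L$ vanishes on $(P,Q)_{2t}$.

Let $A$ be the real coordinate algebra of the finite projective scheme $P=Q=0$. Choose a real linear form $\ell$ vanishing at none of its complex points. The complete intersection ideal $(P,Q)$ is saturated, and its quotient has Hilbert function $e^2=\dim A$ in all degrees $s\ge2e-2$. In these degrees, $F\mapsto F/\ell^s$ identifies $S_s/(P,Q)_s$ with $A$.

Apply this with $s=t$ and $s=2t$. We obtain $\Lambda\in A^*$ with
$$\widetilde L(F)=\Lambda(F/\ell^{2t}),\qquad\Lambda(a^2)\ge0\quad(a\in A).$$
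The kernel of the form $\Lambda(ab)$ is an ideal of $A$. On the quotient by this ideal, the multiplication operators commute and are self-adjoint for a positive definite inner product. Diagonalizing them shows that $\Lambda$ is a positive combination of homomorphisms $A\to\mathbb R$. Hence $\widetilde L=\sum\operatorname{ev}_{\xi_i}$ for real projective points $\xi_i$.

Some of these points may lie at infinity. But $d\ge3$ gives $2t>2d$, so every $p\in\mathcal P_{2d}$, homogenized in degree $2t$, is divisible by $z$. The points at infinity therefore contribute nothing to $L$. The remaining points give a representing measure for $\beta$. ∎

**Proof of part (2).** We use Blekherman's device [Bl] of putting one negative weight on a complete intersection. Take $\Gamma=\{1,\dots,d\}^2$, fix $a_0\in\Gamma$, and put
$$\Lambda(p)=\sum_{a\in\Gamma\setminus\{a_0\}}p(a)-\varepsilon\,p(a_0).$$
By (7) and the Cauchy–Schwarz inequality, there is a constant $c>0$ with
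$$p(a_0)^2\le c\sum_{a\ne a_0}p(a)^2\qquad(p\in\mathcal P_{2d-3}).$$
Choose $0<\varepsilon<1/c$. Then the moment matrix $M_{2d-3}$ of $\Lambda$ is positive, and its kernel consists exactly of the polynomials in $\mathcal P_{2d-3}$ that vanish on $\Gamma$. So it is recursively generated.

Its submatrix $M_d$ is recursively determinate, because $\prod_j(x-j)$ and $\prod_j(y-j)$ lie in its kernel. A representing measure for $\Lambda|_{\mathcal P_{2d}}$ would be supported in $\Gamma$. Since $\Gamma$ is $2d$-independent, that measure would have weight $-\varepsilon$ at $a_0$, which is impossible. ∎
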